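\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cm}{\mathsf{Cm}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Zt}{\mathbb{Z}_{2}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}

\title[Generation and representation of Fregean algebras]{Generation and representation of Fregean algebras without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\l omczy\'{n}ska proved that a finite congruence orderable algebra with a Malcev term generates a Fregean variety, and that its elements correspond to the hereditary sets of its completely meet irreducible congruences. We give necessary and sufficient conditions for both conclusions, assuming neither finiteness nor a Malcev term. A class of algebras generates a Fregean variety if and only if this variety is $1$-regular and all quotients of the members of the class are congruence orderable. If all quotients of an algebra are congruence orderable, then its elements correspond to the hereditary sets with compact open complement exactly when its congruences permute. They correspond to all hereditary sets exactly when, in addition, the congruences satisfy the ascending chain condition.
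\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an algebra with a constant term $1$. It is \textsl{congruence orderable} if the map $a\mapsto\Theta_{\A}(1,a)$ is injective, \textsl{$1$-regular} if the map $\alpha\mapsto1/\alpha$ is injective on congruences, and \textsl{Fregean} if it has both properties. The same words are applied to classes of such algebras. These notions come from logic. Heyting algebras, Brouwerian semilattices, Hilbert algebras and equivalential algebras (the $\leftrightarrow$-subreducts of Heyting algebras \cite{KabWro75}) all form Fregean varieties. The general theory was developed by Idziak, S\l omczy\'{n}ska and Wro\'{n}ski \cite{IdzSloWro09}.

One way to study such an algebra is to assign to each $a\in A$ the set $M(a)$ of completely meet irreducible congruences that contain $(1,a)$. This is used to construct free algebras, for instance in \cite{Slo05} and recently in \cite{KowSlo26}. In \cite{Slo22} S\l omczy\'{n}ska considered \textsl{strongly Fregean} algebras, those for which the class $\mathrm{H}(\A)$ of homomorphic images is Fregean and the variety $\V(\A)$ is congruence modular. She showed that each class of the \textsl{prime intervals projectivity} (\textsl{PIP}) relation becomes a Boolean group once a neutral element is added. With these groups she defined the family $\HH(\A)$ of \textsl{hereditary} sets. Her main result \cite[Theorem 33]{Slo22}, which extends \cite[Theorem 5]{Slo05}, concerns a finite congruence orderable algebra $\A$ with a Malcev term. It states that $\V(\A)$ is Fregean, and that $M$ is a bijection of $A$ onto $\HH(\A)$ preserving equivalence. The proofs of both parts depend on finiteness. In this paper we find the exact scope of each part.

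The first part rests on \cite[Theorem 2.10]{IdzSloWro09}, by which a finite algebra $\A$ generates a Fregean variety if $\V(\A)$ is $1$-regular and $\mathrm{HS}(\A)$ is congruence orderable. We prove that for an arbitrary class $\mathcal{K}$ the variety $\V(\mathcal{K})$ is Fregean if and only if it is $1$-regular and $\mathrm{H}(\mathcal{K})$ is congruence orderable (Theorem \ref{variety}). Thus neither finiteness nor a condition on subalgebras is needed. It follows that every $1$-regular variety has a largest Fregean subvariety (Corollary \ref{largest}), and that an algebra with a Malcev term generates a Fregean variety as soon as its quotients are congruence orderable (Corollary \ref{malcev}).

The second part fails for infinite algebras as it stands, and we use a topology to repair it. We first describe the congruences of every strongly Fregean algebra (Theorem \ref{congruences}), which was done for finite algebras in \cite[Theorem 23]{Slo22}. Then, assuming only that $\mathrm{H}(\A)$ is congruence orderable, we show that $M$ maps $A$ onto the hereditary sets with compact open complement if and only if the congruences of $\A$ permute (Theorem \ref{main}). The main tool is a Chinese remainder theorem which does not require distributivity (Theorem \ref{crt}). Finally, $M$ maps $A$ onto the whole of $\HH(\A)$ if and only if the congruences of $\A$ permute and satisfy the ascending chain condition (Theorem \ref{acc}).

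Representing elements by compact open sets is an idea of Stone, and it has been carried out for congruence distributive classes such as Hilbert algebras, see \cite{CelMon12}. In those classes the PIP relation is trivial. Theorem \ref{main} also produces a Malcev operation compatible with all congruences from permutability alone. In this it resembles Pixley's theorem on finite arithmetical algebras \cite{Pix72}, which has no analogue for congruence permutable algebras in general \cite{Gum78}.

\section{Generating Fregean varieties}

All algebras below have a constant term $1$. We write $\Cm(\A)$ for the set of completely meet irreducible members of $\Con(\A)$, and $\mu^{+}$ for the unique cover of $\mu\in\Cm(\A)$. We often use the following consequence of Zorn's lemma: if $(a,b)\notin\alpha$, then there is $\mu\in\Cm(\A)$ with $\alpha\leq\mu$ and $(a,b)\in\mu^{+}\setminus\mu$.

By definition, $\mathrm{H}(\A)$ is congruence orderable if and only if
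\begin{equation}\label{ord}
(a,b)\in\alpha\iff\alpha\vee\Theta(1,a)=\alpha\vee\Theta(1,b)
\end{equation}
for all $a,b\in A$ and $\alpha\in\Con(\A)$. This can be read off from the subdirectly irreducible quotients.

\begin{proposition}[{\cite[Lemma 2.1]{IdzSloWro09}, \cite[Proposition 10]{Slo22}}]\label{star}
The class $\mathrm{H}(\A)$ is congruence orderable if and only if the monolith of every subdirectly irreducible quotient of $\A$ has exactly one nontrivial block, and this block is a two-element set $\{1,\ast\}$.
\end{proposition}

A $1$-regular variety is congruence modular \cite{Hag73}. It also has binary terms $d_{1},\ldots,d_{n}$ such that
\begin{equation}\label{dterms}
x=y\iff d_{1}(x,y)=\cdots=d_{n}(x,y)=1
\end{equation}
holds in all its members \cite{Csa70}.

In the next two lemmas $\mathcal{K}$ is a class of similar algebras such that $\V:=\V(\mathcal{K})$ is $1$-regular and $\mathrm{H}(\mathcal{K})$ is congruence orderable. Let $\mathcal{C}$ be the class of subdirectly irreducible members of $\mathrm{H}(\mathcal{K})$. An identity that fails in $\V$ fails in a member of $\mathcal{K}$. Factoring by a maximal congruence that separates its two sides, we obtain from Proposition \ref{star}:
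\begin{itemize}
\item[($\ast$)] if $u\approx v$ fails in $\V$, then $\{u,v\}=\{1,\ast\}$ under some assignment in some $\mathbf{C}\in\mathcal{C}$.
\end{itemize}
We fix a subdirectly irreducible $\B\in\V$ with monolith $\beta$, and an element $a\in B$ with $|a/\beta|>1$. The first lemma says that $a$ inherits the equations common to $1$ and~$\ast$.

\begin{lemma}\label{transfer}
Let $u(x,\bar{y})$ and $v(x,\bar{y})$ be terms such that $u(c,\bar{p})=v(c,\bar{p})$ for all $\mathbf{C}\in\mathcal{C}$, $c\in\{1,\ast\}$ and $\bar{p}$ in $C$. Then $u(a,\bar{p})=v(a,\bar{p})$ for all $\bar{p}$ in $B$.
\end{lemma}

\begin{proof}
For $b,c\in B$ write $b\sqsubseteq c$ if $q(b)=a$ implies $q(c)=a$ for every unary polynomial $q$ of $\B$. This quasiorder is preserved by unary polynomials, so its symmetric part is a congruence. The set $\{a\}$ is a block of this congruence, which therefore does not contain $\beta$ and must be trivial. If $b\sqsubseteq c$, then
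\[
1=d_{i}(b,b)\sqsubseteq d_{i}(b,c)\sqsubseteq d_{i}(c,c)=1
\]
for all $i$, and so $b=c$ by (\ref{dterms}). Thus $\sqsubseteq$ is the equality relation.

Fix $i$ and put $w(x,\bar{y}):=d_{i}(u(x,\bar{y}),v(x,\bar{y}))$. For every term $r(x,\bar{z})$ the variety $\V$ satisfies
\[
r\bigl(w(r(1,\bar{z}),\bar{y}),\bar{z}\bigr)\approx r(1,\bar{z}).
\]
Indeed, otherwise ($\ast$) gives an assignment in some $\mathbf{C}\in\mathcal{C}$ under which the two sides differ and $r(1,\bar{z})\in\{1,\ast\}$. But then $w(r(1,\bar{z}),\bar{y})=1$, and the two sides are equal.

In $\B$ these identities show that $q(1)=a$ implies $q(w(a,\bar{p}))=a$ for every unary polynomial $q$. So $1\sqsubseteq w(a,\bar{p})$, that is, $w(a,\bar{p})=1$. Since $i$ was arbitrary, (\ref{dterms}) completes the proof.
\end{proof}

\begin{lemma}\label{ideal}
If $\V$ satisfies $t(1,\bar{y})\approx1$, then $t(a,\bar{p})\in\{1,a\}$ for all $\bar{p}$ in $B$.
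\end{lemma}

\begin{proof}
Let $q(x,\bar{z})$ be any term. We suppress the parameters $\bar{y}$ and $\bar{z}$. We claim that in every $\mathbf{C}\in\mathcal{C}$, for $x\in\{1,\ast\}$ and all values of the parameters,
\begin{align*}
t(q(t(x)))&=t(q(x)),\\
d_{i}\bigl(t(q(t(x))),q(t(x))\bigr)&=d_{i}\bigl(t(q(1)),q(1)\bigr)\qquad(i=1,\ldots,n).
\end{align*}
On the block $\{1,\ast\}$ the map $t$ is either the identity or the constant $1$. If $q(1)=q(\ast)$, the equations are trivial. Otherwise $q$ permutes $\{1,\ast\}$ by Proposition \ref{star}. If now $t$ is the identity on $\{1,\ast\}$, then the equations read $q(x)=q(x)$ and $1=1$. If $t$ is constant there, then the first reads $1=1$ and the others hold because $t(x)=1$. This proves the claim.

By Lemma \ref{transfer} the equations hold in $\B$ for $x=a$. Write $t(x)$ for $t(x,\bar{p})$ and put $c:=t(a)$. For every unary polynomial $q$ of $\B$ we obtain, using (\ref{dterms}),
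\[
t(q(c))=t(q(a)),\qquad\text{and}\qquad t(q(c))=q(c)\iff t(q(1))=q(1).
\]
By Malcev's description of principal congruences, $t$ is constant on each block of $\Theta(c,a)$, and the set of fixed points of $t$ is a union of blocks of $\Theta(1,c)$. Suppose that $c\notin\{1,a\}$. Then both congruences contain $\beta$. By $1$-regularity there is $s\in1/\beta$ with $s\neq1$. Since $t(1)=1$, we get both $t(s)=1$ and $t(s)=s$, a contradiction.
\end{proof}

\begin{theorem}\label{variety}
Let $\mathcal{K}$ be any class of similar algebras with a constant term $1$. Then $\V(\mathcal{K})$ is Fregean if and only if $\V(\mathcal{K})$ is $1$-regular and $\mathrm{H}(\mathcal{K})$ is congruence orderable.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency let $\B\in\V=\V(\mathcal{K})$ be subdirectly irreducible with monolith $\beta$, and put $E:=\{a\in B:a\neq1,\ |a/\beta|>1\}$. By Proposition \ref{star} it is enough to show that $E\subset1/\beta$ and $|E|\leq1$.

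Let $\mathbf{F}$ be free in $\V$ over $\{x_{b}:b\in B\}$, and let $h:\mathbf{F}\rightarrow\B$ send $x_{b}$ to $b$. Put $\nu:=\ker h$, so that $\nu^{+}=h^{-1}(\beta)$. For $a\in E$ put $\theta_{a}:=\Theta_{\mathbf{F}}(1,x_{a})$. The endomorphism of $\mathbf{F}$ that sends $x_{a}$ to $1$ and fixes the other generators collapses $\theta_{a}$. Hence every element of $1/\theta_{a}$ has the form $t(x_{a},\bar{y})$, where $\V$ satisfies $t(1,\bar{y})\approx1$. By Lemma \ref{ideal},
\begin{equation}\label{image}
h(1/\theta_{a})\subset\{1,a\}.
\end{equation}

Step 1. Let $a\in E$. Since $\theta_{a}\nleq\nu$, we have $\nu^{+}\leq\nu\vee\theta_{a}$, and modularity gives $\nu^{+}=\nu\vee(\nu^{+}\wedge\theta_{a})$. So $\nu^{+}\wedge\theta_{a}\nleq\nu$. By $1$-regularity there is $t\in1/(\nu^{+}\wedge\theta_{a})$ with $h(t)\neq1$. By (\ref{image}), $a=h(t)\in1/\beta$.

Step 2. Suppose that $a,b\in E$ are distinct. By (\ref{image}) the map $h$ sends $1/(\theta_{a}\wedge\theta_{b})$ to $1$, so $\theta_{a}\wedge\theta_{b}\leq\nu$. For the modular commutator this yields
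\[
[\nu^{+},\nu^{+}]\leq[\nu\vee\theta_{a},\nu\vee\theta_{b}]\leq\nu\vee[\theta_{a},\theta_{b}]=\nu.
\]
Thus $\beta$ is Abelian. By \cite[Chapter 5]{FreMcK87} there is a term $m$ such that $\V$ satisfies $m(x,x,y)\approx y$, and $1/\beta$ is an Abelian group with neutral element $1$ in which $m(x,y,z)=xy^{-1}z$.

Lemma \ref{ideal} applied to $m(1,x,1)$ gives $a^{-1}=a$, so $\{1,a\}$ is a subgroup. Applied to $m(q(x),q(1),1)$, it gives $q(a)q(1)^{-1}\in\{1,a\}$ for every unary polynomial $q$ with $q(1)\in1/\beta$. As $\beta=\Theta(1,a)$, the elements $1$ and $b$ are connected within $1/\beta$ by a chain of pairs $\{q(1),q(a)\}$. Each pair lies in one coset of $\{1,a\}$. Hence $b\in\{1,a\}$, a contradiction.
\end{proof}

\begin{corollary}\label{largest}
In a $1$-regular variety, the algebras $\A$ such that $\mathrm{H}(\A)$ is congruence orderable form a subvariety. It is the largest Fregean subvariety.
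\end{corollary}

\begin{proof}
Let $\mathcal{K}$ be the class of these algebras. It contains every Fregean subvariety, and $\V(\mathcal{K})$ is one of them by Theorem \ref{variety}.
\end{proof}

Equivalential algebras form a congruence permutable and $1$-regular variety, where $1=x\leftrightarrow x$, see \cite{KabWro75,IdzSloWro09}. Therefore every algebra with an equivalential term reduct generates a variety with these two properties.

\begin{corollary}\label{malcev}
An algebra $\A$ with a Malcev term generates a Fregean variety if and only if $\mathrm{H}(\A)$ is congruence orderable.
\end{corollary}

\begin{proof}
If $\mathrm{H}(\A)$ is congruence orderable and $\A$ has a Malcev term, then $\A$ has a term $e$ such that $(A,e)$ is an equivalential algebra with unit $1$ (\cite[Theorem 3.8]{IdzSloWro09}, see also \cite[Theorem 29]{Slo22}). So $\V(\A)$ is $1$-regular and Theorem \ref{variety} applies.
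\end{proof}

\section{PIP in congruence permutable algebras}

Suppose first that $\Con(\A)$ is modular. For $\varphi,\psi\in\Cm(\A)$ the PIP relation $\varphi\sim\psi$ means that the intervals $I[\varphi,\varphi^{+}]$ and $I[\psi,\psi^{+}]$ are projective. By modularity,
\begin{equation}\label{transpose}
\text{if }\alpha\prec\beta,\ \nu\in\Cm(\A),\ \alpha\leq\nu,\ \beta\nleq\nu,\text{ then }I[\alpha,\beta]\nearrow I[\nu,\nu^{+}].
\end{equation}
Call $\varphi$ and $\psi$ \textsl{neighbours} if $I[\varphi,\varphi^{+}]\searrow I[\alpha,\beta]\nearrow I[\psi,\psi^{+}]$ for some $\alpha\prec\beta$. It follows from (\ref{transpose}) that $\sim$ is the transitive closure of this relation, see \cite[Section 2]{Slo22}. We also need the following result.

\begin{theorem}[{\cite[Lemma 22]{IdzSlo01}}]\label{decomposition}
Let $\Con(\A)$ be modular, $\eta\in\Cm(\A)$ and $\alpha\wedge\beta\leq\eta$. Then there are $\mu_{1}\geq\alpha$ and $\mu_{2}\geq\beta$ in $(\eta/{\sim})\cup\{\mathbf{1}_{\A}\}$ with $\mu_{1}\wedge\mu_{2}\leq\eta$.
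\end{theorem}

The next definition lets us treat strongly Fregean algebras together with algebras that are only congruence permutable, for which the modular commutator need not be available.

\begin{definition}
An algebra $\A$ is \emph{layered} if $\mathrm{H}(\A)$ is congruence orderable, $\A$ is $1$-regular, $\Con(\A)$ is modular, and $\varphi\sim\psi$ implies $\varphi^{+}=\psi^{+}$.
\end{definition}

Strongly Fregean algebras are layered by \cite[Lemma 4 and Theorem 11]{Slo22}.

\begin{proposition}\label{layered}
If $\mathrm{H}(\A)$ is congruence orderable and $\A$ is congruence permutable, then $\A$ is layered.
\end{proposition}

\begin{proof}
Permutability implies modularity. Let $1/\alpha\subset1/\beta$ and $(a,b)\in\alpha$. By permutability there is $c$ with $(1,c)\in\alpha$ and $(c,b)\in\Theta(1,a)$. Then $(1,c)\in\beta$, so $(1,b)\in\beta\vee\Theta(1,a)$. By symmetry and (\ref{ord}), $(a,b)\in\beta$. Hence $\A$ is $1$-regular.

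Let $\varphi$ and $\psi$ be neighbours by way of $\alpha\prec\beta$. Choose $b$ with $(1,b)\in\beta\setminus\alpha$, so that $(1,b)\notin\psi$. For $x\in1/\psi$ permutability gives $y$ with $(x,y)\in\beta$ and $(y,b)\in\psi$. Then $(x,y)\notin\psi$. Since $\beta\wedge\varphi=\beta\wedge\psi$, we get $(x,y)\in\varphi^{+}\setminus\varphi$, and so $x\in1/\varphi^{+}$ by Proposition \ref{star}. Thus $\psi\leq\varphi^{+}$, and $\psi^{+}=\psi\vee\beta\leq\varphi^{+}$. By symmetry $\varphi^{+}=\psi^{+}$.
\end{proof}

Now let $\A$ be any algebra with $\mathrm{H}(\A)$ congruence orderable. For $\mu\in\Cm(\A)$ define $\chi_{\mu}:1/\mu^{+}\rightarrow\Zt$ by letting $\chi_{\mu}(a)=0$ if and only if $(1,a)\in\mu$. By Proposition \ref{star}, for $(a,b)\in\mu^{+}$ we have
\begin{equation}\label{chi}
(a,b)\notin\mu\iff a,b\in1/\mu^{+}\text{ and }\chi_{\mu}(a)\neq\chi_{\mu}(b).
\end{equation}
So $\chi_{\mu}\neq0$, and $\mu$ is determined by $\mu^{+}$ and $\chi_{\mu}$. A \textsl{line} is a set $\{\varphi,\psi,\rho\}\subset\Cm(\A)$ of three congruences with a common cover such that $\chi_{\varphi}+\chi_{\psi}+\chi_{\rho}=0$. By (\ref{chi}), the three pairwise meets of the points of a line coincide. In particular, if $\Con(\A)$ is modular, every line lies in one PIP class.

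Let $\A$ be layered and let $U$ be a PIP class. We write $\tau_{U}$ for the common cover of its members and put $N_{U}:=1/\tau_{U}$. We identify $\mu\in U$ with $\chi_{\mu}$ and put
\[
\overline{U}:=U\cup\{0\}\subset\Zt^{N_{U}},\qquad U_{\alpha}:=\{\mu\in U:\alpha\leq\mu\}\cup\{0\}\quad(\alpha\in\Con(\A)).
\]
For strongly Fregean algebras the next result is essentially \cite[Theorem 13 and Proposition 18]{Slo22}, where addition is written $\bullet$. We include a proof that covers layered algebras.

\begin{proposition}\label{boolean}
Let $\A$ be layered and let $U$ be a PIP class.
\begin{enumerate}
\item For distinct $\varphi,\psi\in U$ the interval $I[\varphi\wedge\psi,\tau_{U}]$ is isomorphic to the diamond $\mathbf{M}_{3}$, and its middle elements form a line. Hence $\overline{U}$ is a subspace of $\Zt^{N_{U}}$.
\item Each $U_{\alpha}$ is a subspace of $\overline{U}$, and $U_{\alpha\wedge\beta}=U_{\alpha}+U_{\beta}$.
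\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau:=\tau_{U}$. For distinct $\varphi,\psi\in U$ the interval $I[\varphi\wedge\psi,\tau]$ has length two.

Step 1. We show that any third middle element $\rho$ of this interval lies in $U$ and satisfies $\chi_{\rho}=\chi_{\varphi}+\chi_{\psi}$. Choose $\nu\in\Cm(\A)$ with $\rho\leq\nu$ and $\tau\nleq\nu$. Then
\[
I[\varphi,\tau]\searrow I[\varphi\wedge\psi,\psi]\nearrow I[\rho,\tau]\nearrow I[\nu,\nu^{+}].
\]
So $\nu\in U$ and $\rho\leq\nu<\tau$, which gives $\rho=\nu$. The pairwise meets of $\varphi,\psi,\rho$ coincide. Hence two values of the map $(\chi_{\varphi},\chi_{\psi},\chi_{\rho}):N_{U}\rightarrow\Zt^{3}$ that agree in two coordinates are equal. One value is $000$. By $1$-regularity there are values beginning with $01$ and with $10$, and these must be $011$ and $101$. A value beginning with $11$ can then only be $110$, as required.

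Step 2. For (1) it remains to show that a third middle element exists. If $\varphi$ and $\psi$ are neighbours by way of $\alpha\prec\beta$, then $(\varphi\wedge\psi)\vee\beta$ is one. So it suffices to prove that $\varphi+\psi\in U$ whenever $\varphi,\mu,\psi\in U$ are distinct and both $\gamma:=\varphi+\mu$ and $\gamma':=\mu+\psi$ belong to $U$. We may assume that $\varphi+\psi\neq\mu$, so that $\varphi,\mu,\psi$ are linearly independent. By Step 1, $\varphi\wedge\psi\nleq\mu$, and $\gamma\wedge\gamma'$ is below neither $\varphi$ nor $\psi$. Thus $I[\varphi\wedge\mu\wedge\psi,\tau]$ has length three, and $\varphi\wedge\psi$ and $\gamma\wedge\gamma'$ are distinct atoms of it. Their join is a third middle element of $I[\varphi\wedge\psi,\tau]$.

Step 3. Since $\varphi\wedge\psi\leq\varphi+\psi$ for distinct $\varphi,\psi\in U$, each $U_{\alpha}$ is a subspace, and $U_{\alpha}+U_{\beta}\subset U_{\alpha\wedge\beta}$. Let $\eta\in U_{\alpha\wedge\beta}\setminus(U_{\alpha}\cup U_{\beta})$. The congruences $\mu_{1},\mu_{2}$ of Theorem \ref{decomposition} must then be distinct members of $U\setminus\{\eta\}$. By Step 1, $\eta=\mu_{1}+\mu_{2}$.
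\end{proof}

Every $a\in N_{U}$ defines a linear functional $\hat{a}$ on $\overline{U}$ by $\hat{a}(\mu):=\chi_{\mu}(a)$.

\begin{lemma}\label{functional}
Let $\A$ be layered and let $U$ be a PIP class.
\begin{enumerate}
\item The functionals $\hat{a}$, $a\in N_{U}$, form a subspace of the dual of $\overline{U}$.
\item Let $a\in N_{U}$ and $\mu\in U$ satisfy $\hat{a}(\mu)=1$, and put $\delta:=\mu\wedge\Theta(1,a)$. Then all members of $U$ contain $\delta$, and every $\nu\in\Cm(\A)$ with $\delta\leq\nu$ and $(1,a)\notin\nu$ belongs to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\hat{1}=0$. If $\hat{a}\neq\hat{b}$, then $\Theta(a,b)\nleq\mu$ for some $\mu\in U$. By $1$-regularity there is $c$ with $(1,c)\in\Theta(a,b)\setminus\mu$. Then $c\in N_{U}$, and $\hat{c}$ is a nonzero functional that vanishes on the kernel of $\hat{a}+\hat{b}$. Over $\Zt$ this forces $\hat{c}=\hat{a}+\hat{b}$.

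(2) By Proposition \ref{boolean}, $U_{\delta}=\{0,\mu\}+\ker\hat{a}=\overline{U}$. The interval $I[\delta,\Theta(1,a)]$ transposes up to $I[\mu,\mu^{+}]$, so it is prime. Now (\ref{transpose}) gives $\nu\sim\mu$.
\end{proof}

The classical Chinese remainder theorem needs distributivity. In our setting the only obstructions to solving a system of congruences are linear, and each lies in a single PIP class.

\begin{theorem}\label{crt}
Let $\mathrm{H}(\A)$ be congruence orderable and let $\A$ be congruence permutable. The system
\[
x\equiv a_{i}\pmod{\alpha_{i}}\qquad(i=1,\ldots,n)
\]
has a solution in $A$ if and only if for every PIP class $U$ some linear functional $\lambda$ on $\overline{U}$ \emph{fits} the system, in the sense that $\lambda(\nu)=\chi_{\nu}(a_{i})$ whenever $a_{i}\in N_{U}$ and $\alpha_{i}\leq\nu\in U$.
\end{theorem}

\begin{proof}
Let $c$ be a solution. If $c\in N_{U}$, then $\hat{c}$ fits. If $c\notin N_{U}$, then the requirement on $\lambda$ is vacuous.

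We prove the converse by induction on $n$, the case $n=1$ being trivial. Let $c$ solve the first $n-1$ congruences and put $\alpha:=\alpha_{1}\wedge\cdots\wedge\alpha_{n-1}$. By permutability it is enough to show that $(c,a_{n})\in\alpha\vee\alpha_{n}$. If not, take $\mu\in\Cm(\A)$ with $\alpha\vee\alpha_{n}\leq\mu$ and $(c,a_{n})\in\mu^{+}\setminus\mu$. Put $U:=\mu/{\sim}$ and let $\lambda$ fit the system on $\overline{U}$. By (\ref{chi}), $c,a_{n}\in N_{U}$ and
\[
\hat{c}(\mu)\neq\chi_{\mu}(a_{n})=\lambda(\mu).
\]
On the other hand, if $i<n$ and $\alpha_{i}\leq\nu\in U$, then $(c,a_{i})\in\nu$, so $a_{i}\in N_{U}$ and $\hat{c}(\nu)=\lambda(\nu)$. Hence $\hat{c}$ and $\lambda$ agree on $U_{\alpha_{1}}+\cdots+U_{\alpha_{n-1}}=U_{\alpha}$. This subspace contains $\mu$, a contradiction.
\end{proof}

\section{Representations}

Throughout this section $\mathrm{H}(\A)$ is congruence orderable. For $\alpha\in\Con(\A)$ put
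\[
M(\alpha):=\{\mu\in\Cm(\A):\alpha\leq\mu\},\qquad D(\alpha):=\Cm(\A)\setminus M(\alpha).
\]
We abbreviate $M(\Theta(1,a))$ and $D(\Theta(1,a))$ to $M(a)$ and $D(a)$. Since $\alpha=\bigwedge M(\alpha)$, the map $M$ is injective both on $\Con(\A)$ and on $A$.

The up-sets of $\Cm(\A)$ form a Heyting algebra, in which $S\leftrightarrow T$ is the largest up-set $C$ with $C\cap S=C\cap T$. By \cite[Proposition 20]{Slo22}, or directly by (\ref{ord}),
\begin{equation}\label{eqv}
M(\Theta(a,b))=M(a)\leftrightarrow M(b).
\end{equation}

We give $\Cm(\A)$ the topology in which the sets $D(\alpha)$ form a subbase of open sets. We have $D(\bigvee\alpha_{i})=\bigcup D(\alpha_{i})$, and $D(\alpha)\subset D(\beta)$ if and only if $\alpha\leq\beta$. So, by Alexander's subbase lemma, $D(\alpha)$ is compact if and only if $\alpha$ is a compact congruence. No separation axiom is included in compactness.

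For layered $\A$ let $\mathcal{S}(\A)$ denote, as in \cite{Slo22}, the family of up-sets $S$ such that $(S\cap U)\cup\{0\}$ is a subspace of $\overline{U}$ for every PIP class $U$.

\begin{theorem}\label{congruences}
Let $\A$ be layered, for instance strongly Fregean. Then $M$ is a bijection of $\Con(\A)$ onto the family of closed members of $\mathcal{S}(\A)$.
\end{theorem}

\begin{proof}
Each $M(\alpha)$ is closed, and it lies in $\mathcal{S}(\A)$ by Proposition \ref{boolean}. Let $S\in\mathcal{S}(\A)$ be closed and let $\mu\in\Cm(\A)\setminus S$. It suffices to find $\beta$ with $S\subset M(\beta)$ and $\mu\notin M(\beta)$, because the sets $M(\beta)$ are closed under arbitrary intersections. Put $U:=\mu/{\sim}$.

Step 1. As $S$ is closed and $\A$ is $1$-regular, $\mu$ has a neighbourhood $D(a_{1})\cap\cdots\cap D(a_{n})$ disjoint from $S$. Let $a_{1},\ldots,a_{k}$ be those $a_{i}$ that lie in $N_{U}$. Adding an element of $N_{U}\setminus(1/\mu)$ to the list, we may assume that $k\geq1$. For $i>k$ we have $U\subset D(a_{i})$. Hence the linear map $(\hat{a}_{1},\ldots,\hat{a}_{k}):\overline{U}\rightarrow\Zt^{k}$ sends $\mu$ to $(1,\ldots,1)$, and sends $(S\cap U)\cup\{0\}$ onto a subspace that omits this vector. So some sum of the $\hat{a}_{i}$ vanishes on $S\cap U$ but not at $\mu$. By Lemma \ref{functional}(1) this sum equals $\hat{a}$ for some $a\in N_{U}$. The set $K:=U\cap D(a)$ contains $\mu$ and is disjoint from $S$.

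Step 2. By Lemma \ref{functional}(2), $K=M(\delta)\cap D(a)$ for $\delta=\mu\wedge\Theta(1,a)$, so $K$ is compact. Cover it by finitely many basic open sets disjoint from $S$. By the distributive law for sets, their union can be written as $D(\beta_{1})\cap\cdots\cap D(\beta_{m})$. Put $\beta:=\beta_{1}\wedge\cdots\wedge\beta_{m}$. Then $S\subset\bigcup M(\beta_{j})\subset M(\beta)$. From $K\subset D(\beta_{j})$ we get $U_{\beta_{j}}\subset\ker\hat{a}$ for all $j$. By Proposition \ref{boolean}(2), $U_{\beta}\subset\ker\hat{a}$, and so $\mu\notin M(\beta)$.
\end{proof}

We turn to the elements of $A$. We define hereditary sets by means of lines, so that the definition makes sense without modularity.

\begin{definition}
An up-set $Z\subset\Cm(\A)$ is \emph{hereditary} if every line whose cover $\tau$ satisfies $M(\tau)\subset Z$ has an even number of points outside $Z$. We write $\HH(\A)$ for the family of hereditary sets, and $\HH_{c}(\A)$ for the family of those whose complement is compact and open.
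\end{definition}

For layered $\A$ the condition says that, whenever $M(\tau_{U})\subset Z$, the characteristic function of $U\setminus Z$ is a linear functional on $\overline{U}$. Equivalently, $(Z\cap U)\cup\{0\}$ is $\overline{U}$ or a hyperplane, which is the definition in \cite{Slo22}. If $M(\tau_{U})\not\subset Z$, then $Z\cap U=\emptyset$. Thus $\HH(\A)\subset\mathcal{S}(\A)$.

The next lemma adapts \cite[Proposition 27]{Slo22}.

\begin{lemma}\label{principal}
$M(\Theta(a,b))\in\HH_{c}(\A)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
The complement is compact and open. Consider a line with cover $\tau$, where $M(\tau)\subset M(\Theta(a,b))$, that is, $(a,b)\in\tau$. We use (\ref{chi}). If $a\notin1/\tau$, then all three points contain $(a,b)$. Otherwise a point $\mu$ omits $(a,b)$ exactly when $\chi_{\mu}(a)+\chi_{\mu}(b)=1$, and these three values add up to $0$.
\end{proof}

\begin{theorem}\label{main}
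For any algebra $\A$ such that $\mathrm{H}(\A)$ is congruence orderable, the following conditions are equivalent:
\begin{enumerate}
\item $\A$ is congruence permutable;
\item $a\mapsto M(a)$ is a bijection of $A$ onto $\HH_{c}(\A)$;
\item there is a map $e:A^{2}\rightarrow A$ with $\Theta(a,b)=\Theta(1,e(a,b))$ for all $a,b\in A$;
\item some expansion of $\A$ with the same congruences generates a congruence permutable Fregean variety.
\end{enumerate}
If they hold, then $e$ is unique, and $M:(A,e)\rightarrow(\HH_{c}(\A),\leftrightarrow)$ is an isomorphism of equivalential algebras.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Lemma \ref{principal} only surjectivity needs proof. Let $Z\in\HH_{c}(\A)$. By Proposition \ref{layered} and Theorem \ref{congruences}, $Z=M(\alpha)$ for some $\alpha$. This congruence is compact, so by $1$-regularity $\alpha=\Theta(1,a_{1})\vee\cdots\vee\Theta(1,a_{n})$. For $J\subset\{1,\ldots,n\}$ put $c_{J}:=a_{\min J}$, with $c_{\emptyset}:=1$, and
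\[
\alpha_{J}:=\bigvee_{i\notin J}\Theta(1,a_{i})\vee\bigvee_{i\in J}\Theta(c_{J},a_{i}).
\]
Consider the system $x\equiv c_{J}\pmod{\alpha_{J}}$, where $J$ runs over all subsets.

Let $U$ be a PIP class. If $c_{J}\in N_{U}$ and $\alpha_{J}\leq\nu\in U$, then all $a_{i}$ lie in $N_{U}$. So if $\alpha\nleq\tau_{U}$, every functional fits. If $\alpha\leq\tau_{U}$, then $M(\tau_{U})\subset Z$, and the characteristic function $\lambda$ of $U\setminus Z$ is linear. For $\alpha_{J}\leq\nu\in U$ we have $\alpha\leq\nu$ if and only if $(1,c_{J})\in\nu$. This means that $\lambda(\nu)=\chi_{\nu}(c_{J})$, so $\lambda$ fits. By Theorem \ref{crt} the system has a solution $c$.

Since $\alpha_{\emptyset}=\alpha$, we have $\Theta(1,c)\leq\alpha$. Suppose that the inequality is strict. As $\alpha$ is compact, there is a congruence $\mu\geq\Theta(1,c)$ maximal with $\alpha\nleq\mu$. Then $\mu\in\Cm(\A)$ and $\alpha\leq\mu^{+}$. The set $J:=\{i:\chi_{\mu}(a_{i})=1\}$ is nonempty, and $\alpha_{J}\leq\mu$ by (\ref{chi}). Hence $c_{J}\equiv c\equiv1\pmod{\mu}$, contrary to $\chi_{\mu}(c_{J})=1$. Thus $Z=M(c)$.

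$(2)\Rightarrow(3)$ follows from Lemma \ref{principal}.

$(3)\Rightarrow(4)$. The map $e$ is unique by orderability. By (\ref{eqv}) we have $M(e(a,b))=M(a)\leftrightarrow M(b)$, so $(A,e)$ is an equivalential algebra with unit $1$. If $(a,a'),(b,b')\in\alpha$, then $\alpha\vee\Theta(a,b)=\alpha\vee\Theta(a',b')$, and so $(e(a,b),e(a',b'))\in\alpha$ by (\ref{ord}). Thus the expansion $\A^{e}$ of $\A$ by $e$ has the same congruences as $\A$, and $\mathrm{H}(\A^{e})$ is congruence orderable. The variety $\V(\A^{e})$ is congruence permutable and $1$-regular because of the equivalential reduct. By Theorem \ref{variety} it is Fregean.

$(4)\Rightarrow(1)$ is clear. The last assertion follows from (2) and the formula for $M(e(a,b))$.
\end{proof}

A finite algebra in a congruence permutable Fregean variety is determined, up to polynomial equivalence, by its congruence lattice with the commutator \cite{IdzSloWro09}. In any cardinality, the lattice alone determines the equivalential structure.

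\begin{corollary}\label{lattice}
Let $\A$ satisfy the conditions of Theorem \ref{main}. A congruence $\alpha$ has the form $\Theta(1,a)$ if and only if it is compact and no interval $I[\gamma,\alpha]$ is isomorphic to $\mathbf{M}_{3}$. Consequently the lattice $\Con(\A)$ determines $(A,e)$ up to isomorphism.
\end{corollary}

\begin{proof}
Let $\alpha=\Theta(1,a)$, and suppose that $I[\gamma,\alpha]$ is a diamond with middle elements $\beta_{1},\beta_{2},\beta_{3}$. Choose $b$ with $(1,b)\in\beta_{1}\setminus\gamma$. For $i=2,3$ we have $\beta_{i}\vee\Theta(1,b)=\alpha=\beta_{i}\vee\Theta(1,a)$. By (\ref{ord}), $(a,b)\in\beta_{2}\wedge\beta_{3}=\gamma$. So $(1,a)\in\beta_{1}$, a contradiction.

Conversely, let $\alpha$ be compact and not of the form $\Theta(1,a)$. By Theorem \ref{main}, $M(\alpha)$ is not hereditary. So some line $\{\varphi,\psi,\rho\}$ with cover $\tau\geq\alpha$ has either no points or exactly two points in $M(\alpha)$. The latter is impossible, since the meet of two points lies below the third. By Proposition \ref{boolean}(1) we get $\alpha\vee(\varphi\wedge\psi)=\tau$, and $I[\alpha\wedge\varphi\wedge\psi,\alpha]\cong I[\varphi\wedge\psi,\tau]\cong\mathbf{M}_{3}$.

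Finally, by (\ref{ord}), $\Theta(1,e(a,b))$ is the least $\gamma$ with $\gamma\vee\Theta(1,a)=\gamma\vee\Theta(1,b)$.
\end{proof}

It remains to decide when the topology can be omitted. For $K\subset\Cm(\A)$ let $K\dn$ denote the down-set of $\Cm(\A)$ generated by $K$.

\begin{theorem}\label{acc}
Let $\mathrm{H}(\A)$ be congruence orderable. Then $a\mapsto M(a)$ is a bijection of $A$ onto $\HH(\A)$ if and only if $\A$ is congruence permutable and $\Con(\A)$ satisfies the ascending chain condition.
\end{theorem}

\begin{proof}
The chain condition holds if and only if all congruences are compact.

\textsl{Sufficiency.} It is enough to show that every $Z\in\HH(\A)$ is closed. Indeed, then $Z=M(\alpha)$ by Theorem \ref{congruences}, the congruence $\alpha$ is compact, and Theorem \ref{main} applies.

By the chain condition, every point outside $Z$ lies below a maximal such point $\mu$. Put $U:=\mu/{\sim}$ and $K:=U\setminus Z$. The set $K\dn$ is disjoint from $Z$, so it suffices to find $b\in A$ with $D(b)=K\dn$.

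By maximality $M(\tau_{U})\subset Z$, so the characteristic function of $K$ is linear. Write $\tau_{U}=\Theta(1,g_{1})\vee\cdots\vee\Theta(1,g_{n})$. The kernels of $\hat{g}_{1},\ldots,\hat{g}_{n}$ intersect in $\{0\}$, so these functionals span the dual of $\overline{U}$. By Lemma \ref{functional} there is $a\in N_{U}$ such that, with $\delta:=\mu\wedge\Theta(1,a)$,
\[
K=U\cap D(a)=M(\delta)\cap D(a)\qquad\text{and}\qquad U\subset M(\delta).
\]
Write $\delta=\Theta(1,h_{1})\vee\cdots\vee\Theta(1,h_{m})$. For nonempty $J\subset\{1,\ldots,m\}$ put
\[
\delta_{J}:=\bigvee_{j\notin J}\Theta(1,h_{j})\vee\bigvee_{j\in J}\Theta(a,h_{j}).
\]
Consider the system consisting of $x\equiv a\pmod{\delta}$ and all $x\equiv1\pmod{\delta_{J}}$. For a class $W\neq U$ the zero functional fits, because $W\cap M(\delta)\subset M(a)$. For $U$ the functional $\hat{a}$ fits, because $\delta_{J}\leq\nu\in U$ and $j\in J$ give $a\equiv h_{j}\equiv1\pmod{\nu}$. By Theorem \ref{crt} there is a solution $c$. We put $b:=e(e(c,a),a)$. (The polynomial $x\mapsto e(e(x,a),a)$ is a standard tool for equivalential algebras, see \cite{Slo12}.)

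Since $b\equiv a\pmod{\delta}$, we have $K\dn\subset D(b)$. Conversely, every point of $D(b)$ lies below some $\rho\in\Cm(\A)$ with $(1,b)\in\rho^{+}\setminus\rho$, and we show that $\rho\in K$. We have $(e(c,a),a)\in\rho^{+}\setminus\rho$. By (\ref{chi}) the elements $a$ and $e(c,a)$, and hence also $c$, lie in $1/\rho^{+}$, and
\[
\chi_{\rho}(c)+\chi_{\rho}(a)=\chi_{\rho}(e(c,a))\neq\chi_{\rho}(a).
\]
Thus $\chi_{\rho}(c)=1$. The pairs $(1,c)$ and $(1,h_{j})$ belong to $\Theta(1,a)$, so $\chi_{\rho}(a)=1$ and $h_{j}\in1/\rho^{+}$. If $J:=\{j:\chi_{\rho}(h_{j})=1\}$ were nonempty, we would have $\delta_{J}\leq\rho$ and $\chi_{\rho}(c)=0$. Hence $\delta\leq\rho$, and $\rho\in K$.

\textsl{Necessity.} By Lemma \ref{principal} we have $\HH(\A)=\HH_{c}(\A)$. So $\A$ is congruence permutable by Theorem \ref{main}, and hence layered. By an \textsl{affine hyperplane} of a PIP class $U$ we mean a set $\lambda^{-1}(1)$, where $\lambda$ is a nonzero functional on $\overline{U}$.

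Step 1. If $K_{i}$ are affine hyperplanes of pairwise distinct classes $U_{i}$, then $\bigcup_{i}K_{i}\dn$ is compact and open. To see this, we check that its complement $Z$ is hereditary. Let $W$ be a class with $M(\tau_{W})\subset Z$. No point of $W$ is strictly below a point of any $K_{i}$. So $W\setminus Z$ equals $K_{i}$ if $W=U_{i}$, and is empty if $W$ is none of the $U_{i}$.

Step 2. Every class $U$ is finite. Otherwise $\overline{U}$ has an infinite basis $(\nu_{i})$. Let $K_{i}$ be the affine hyperplane given by the $i$-th coordinate, and $K$ the one given by the sum of all coordinates. By Step 1, applied to each of them separately, the sets $K_{i}\dn$ form an open cover of the compact set $K\dn$. But $U$ is an antichain, so $\nu_{j}\in K$ belongs to $K_{i}\dn$ only for $i=j$. Hence there is no finite subcover, a contradiction.

Step 3. Let $\alpha\in\Con(\A)$ and $\nu\in D(\alpha)$. Choose $a$ with $(1,a)\in\alpha\setminus\nu$, and $\mu\in\Cm(\A)$ with $\mu\geq\nu$ and $(1,a)\in\mu^{+}\setminus\mu$. Then $K:=(\mu/{\sim})\cap D(a)$ is an affine hyperplane and $\nu\in K\dn\subset D(\alpha)$. So $D(\alpha)$ is a union of compact open sets of the form $K\dn$.

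If $\alpha$ is not compact, we can therefore choose affine hyperplanes $K_{1},K_{2},\ldots$ with $K_{n}\dn\not\subset\bigcup_{i<n}K_{i}\dn$ for all $n$. By Step 2 each class contains only finitely many of them. Passing to a subsequence, we may assume that they lie in distinct classes. Then $\bigcup_{i}K_{i}\dn$ is not compact, contrary to Step 1.
\end{proof}

If $\A$ is finite, congruence orderable and congruence permutable, then $\mathrm{H}(\A)$ is congruence orderable \cite[Proposition 31]{Slo22}. So \cite[Theorem 33]{Slo22} is a special case of Corollary \ref{malcev} and Theorems \ref{main} and \ref{acc}. We close with examples that illustrate the hypotheses.

\begin{example}
For infinite algebras, orderability of $\mathrm{H}(\A)$ cannot be weakened to orderability of $\A$. Take the ring $\Zt[x]$, with its zero as the distinguished constant. It has a Malcev term and is Noetherian. It is congruence orderable, because it is a domain with only one unit. However, it maps onto the four-element field, which is not congruence orderable.
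\end{example}

\begin{example}
The two-element lattice with top element $1$ satisfies the conditions of Theorem \ref{main} and has no Malcev term. The variety it generates is not $1$-regular. So $1$-regularity cannot be dropped from Theorem \ref{variety}, and the expansion in Theorem \ref{main}(4) is needed.
\end{example}

\begin{example}
For a Boolean algebra, $\Cm(\A)$ is the Stone space, every subset is hereditary, and Theorem \ref{main} is Stone's representation. In particular, neither `compact' nor `open' can be removed from the definition of $\HH_{c}(\A)$. For a Boolean group, $\HH(\A)$ can be identified with the second dual of the vector space $A$, and $M$ with the canonical embedding. Finally, an infinite successor ordinal, regarded as a Heyting algebra, has only principal filters. So Theorem \ref{acc} gives algebras of every infinite cardinality for which $M$ maps $A$ onto $\HH(\A)$.
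\end{example}

\end{document}
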